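# Counting mergers and stars: a short proof of the percolation theorems for random graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson determined the giant component and the $k$-core of the configuration model after site or bond percolation, by reducing them to two theorems of Janson and Luczak. We give direct, self-contained proofs. For the giant component, the only global fact needed is that when $m$ edges are inserted one by one, at most $m/K$ of them join two components that each have at least $K$ edges. For the $k$-core, the key fact is that the normalised number of $r$-stars is a martingale during peeling, for every $r\ge k$.

## 1. The theorems

For each $n$ we are given degrees $d_1,\dots,d_n$ with even sum $2m$. Vertex $v$ carries $d_v$ half-edges, and a uniformly random perfect matching splits the half-edges into $m$ *pairs*. Let $n_j$ be the number of vertices of degree $j$. As in [11], we assume throughout that, for some probability distribution $(p_j)_{j\ge0}$,

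$$
n_j/n\to p_j\quad(j\ge0),\qquad 2m/n\to\lambda:=\sum_j jp_j\in(0,\infty). \tag{A}
$$

Fix $\pi_0,\pi_1,\ldots\in[0,1]$ and $\beta\in(0,1]$, and put $a_j=\pi_jp_j$. Independently, each vertex $v$ is *open* with probability $\pi_{d_v}$ and each pair is *kept* with probability $\beta$. The multigraph $G$ consists of the open vertices and the kept pairs with both ends open. Site percolation is the case $\beta=1$, and bond percolation is the case $\pi_j\equiv1$.

We write $v(\cdot)$ and $e(\cdot)$ for the numbers of vertices and edges, and "whp" for "with probability tending to 1". Limits of random variables are in probability.

### The giant component

Put

$$
\sigma=\frac1\lambda\sum_{j\ge1}ja_j,\qquad F(r)=\frac1\lambda\sum_{j\ge2}ja_j\bigl(1-(1-r)^{j-1}\bigr).
$$

Let $\rho(b)$ be the largest root in $[0,1]$ of $bF(r)=r$, and let $\rho=\rho(\beta)$.

**Theorem 1.** *Suppose $2\beta a_2<\lambda$, and let $\mathcal C_1$ be a component of $G$ with the most vertices. Then*

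$$
\frac{v(\mathcal C_1)}n\to\theta:=\sum_{j\ge1}a_j\bigl(1-(1-\rho)^j\bigr),\qquad
\frac{e(\mathcal C_1)}n\to\lambda\sigma\rho-\frac{\lambda\rho^2}{2\beta}.
$$

*The maximum number of vertices or edges in any other component is $o_p(n)$. Moreover, $\rho>0$ if and only if $\beta\sum_jj(j-1)a_j>\lambda$. In that case $\rho$ is the only positive root, and $\theta>0$.*

The hypothesis excludes only the case $\beta=\pi_2=p_0+p_2=1$, where the conclusion can fail [13, Remark 2.7].

### The $k$-core

Fix $k\ge2$. The *core* is the largest subgraph of $G$ with minimum degree at least $k$. For $x\in[0,1]$ put

$$
\varphi_l(x)=\sum_{d\ge l}a_d\binom dl x^l(1-x)^{d-l},\qquad
\varphi=\sum_{l\ge k}\varphi_l,\qquad h=\sum_{l\ge k}l\varphi_l,
$$

$$
\psi(x)=\lambda x^2-\beta h(x),\qquad \hat x=\max\{x\in[0,1]:\psi(x)\le0\}.
$$

These functions are continuous because $\sum_d da_d<\infty$.

**Theorem 2.**

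1. *If $\hat x=0$, the core has $o_p(n)$ vertices and edges. If also $k\ge3$ and $\frac1n\sum_vd_v^2\to\sum_jj^2p_j<\infty$, it is whp empty.*
2. *If $\psi(y)<0$ for some $y$, then $\varphi(y)>0$ and the core has at least $\varphi(y)n-o_p(n)$ vertices.*
3. *If $\psi$ is negative at points arbitrarily close to $\hat x$, the core has $\varphi(\hat x)n+o_p(n)$ vertices. For each $l\ge k$, it has $\varphi_l(\hat x)n+o_p(n)$ vertices of degree $l$. Its number of edges, divided by $n$, tends to $h(\hat x)/2=\lambda\hat x^2/(2\beta)$.*

Theorem 1 contains Theorems 3.5 and 3.9 of Janson [11], and Theorem 2 contains his Theorems 4.5 and 4.6. Section 5 gives the translation.

## 2. Previous proofs and what is new

**The giant component.** The theorem without percolation is due to Molloy and Reed [16]. The percolation threshold was obtained by Fountoulakis [8] and by Britton, Janson and Martin-Löf [4]. Janson [11] proved the general statements by exploding deleted vertices or half-edges into leaves. He computes the new random degree sequence, applies the theorem without percolation, and removes the leaves.

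The main difficulty therefore lies in the theorem he quotes. The simplest proofs of it that I know are these three.

- Janson and Luczak [13] explore the whole graph in continuous time. They prove uniform limit laws for death processes, bound the effect of restarting the exploration, and argue separately for uniqueness and for the case with no giant.
- Bollobás and Riordan [3] combine the local limit with sprinkling. This needs a two-coloured local limit, a supply of sprinkled half-edges in the large components, and a union bound over cuts.
- Van der Hofstad [10] reduces the theorem to showing that two random vertices in large components are usually connected. He verifies this by truncating the degrees and growing two neighbourhoods, far beyond bounded size, until they meet.

For degree sequences that need not satisfy (A), see [9, 14].

**The $k$-core.** The threshold for $G(n,p)$ is due to Pittel, Spencer and Wormald [18]. Janson reduces his theorems to the result of Janson and Luczak [12], which has the simplest proof I know. It embeds peeling in a continuous-time process of red and white balls and compares that with independent death processes. A recent locality criterion for cores [5] has to be verified separately for each model.

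**What is new.**

1. The passage from large components to a single giant is reduced to Lemma 3. This inequality holds for every degree sequence, and its proof is a deterministic count and a symmetry. The rest of the proof of Theorem 1 concerns neighbourhoods of bounded size. It needs no long exploration, no union bound over cuts, and no concentration beyond Chebyshev's inequality. One argument covers the subcritical, critical and supercritical cases, including infinite variance.
2. For the core we keep the peeling algorithm and the final comparison from [12]. One discrete martingale replaces the continuous time, the colours and the death processes.
3. Both proofs treat percolation directly, with no explosion and no auxiliary degree sequence.
4. The empty core is obtained under a second moment condition, where [11, 12] assume an exponential moment.

We do not recover the exponential error bounds of [3] or the near-critical results of [13]. These are not part of Janson's theorems.

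**Borrowed ideas.** Studying small components first and then merging the large ones goes back to Erdős and Rényi [6]. The local coupling is standard, and we compare with a slightly thinner graph as in [3]. Our last step is an edge version of the criterion in [10]. Showing that few edges join two large clusters is in the spirit of Aizenman, Kesten and Newman [1].

Peeling by half-edges also appears in [7]. Conserved quantities of the limiting differential equations are used in [2, 18], and factorial moment martingales are familiar in epidemic theory [17]. Excluding small cores by a first moment bound follows [12, 15].

The proofs use none of the results above. Besides Markov's and Chebyshev's inequalities, they use two textbook facts:

- The extinction probability of a Galton–Watson process is the smallest fixed point in $[0,1]$ of its offspring generating function.
- A martingale satisfies Kolmogorov's inequality, $\mathbb P(\max_{i\le N}|M_i-M_0|\ge t)\le\mathbb E(M_N-M_0)^2/t^2$.

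## 3. Proof of Theorem 1

List the half-edges in uniformly random order $z_1,\dots,z_{2m}$, and let the pairs be $f_i=\{z_{2i-1},z_{2i}\}$. Give the pairs independent uniform labels $U_i\in[0,1]$, and keep $f_i$ if $U_i\le\beta$. This generates $G$, and $f_1,f_2$ are a uniform sample of two of the $m$ pairs.

Set $f_1$ and $f_2$ aside. Let $H_t$ be the graph on the open vertices formed by the pairs $f_i$, $i\ge3$, that have $U_i\le t$ and both ends open. Thus $H_\beta$ is $G$ without $f_1$ and $f_2$. A half-edge at an open vertex is said to *lie in* the component of that vertex.

Fix an integer $K\ge1$, and call a component *large* if it has at least $K$ edges.

### 3.1 Counting mergers

**Lemma 3.** *For $0<b<\beta$ and distinct $i,j\in\{1,2,3,4\}$,*

$$
\mathbb P\bigl(z_i,z_j\text{ lie in large components of }H_b\text{ and in different components of }H_\beta\bigr)\le\frac1{K(\beta-b)}.
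$$

*Proof.* Let $q(t)$ be the probability that $z_i$ and $z_j$ lie in different large components of $H_t$. Permuting $z_1,\dots,z_4$ changes neither $H_t$ nor the law of the list. So $q(t)$ does not depend on $i,j$, and we may compute it using the two ends of $f_2$.

Insert $f_2,\dots,f_m$ in increasing order of label, skipping pairs with an end that is not open. Call a pair a *merger* if it joins two different large components. Each merger lowers the number of large components by one. That number starts at zero. It rises, by one, only when a large component is formed from edges none of which was in a large component before, and this happens at most $(m-1)/K$ times. Hence there are at most $(m-1)/K$ mergers.

Just before the turn of $f_2$, the graph is $H_{U_2}$. By symmetry among the $m-1$ pairs,

$$
\int_0^1q(t)\,dt=\mathbb P(f_2\text{ is a merger})\le\frac1K.
$$

The event in the lemma implies the event defining $q(t)$ for every $t\in[b,\beta]$. Integrate over this interval. ∎

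### 3.2 The fixed point

**Lemma 4.** *The assertions about $\rho$ in Theorem 1 hold, and $\rho(b)\to\rho$ as $b\uparrow\beta$.*

*Proof.* For $0<r\le1$,

$$
\frac{F(r)}r=\frac1\lambda\sum_{j\ge2}ja_j\sum_{i=0}^{j-2}(1-r)^i.
$$

As $r\downarrow0$ this tends to $\nu:=\lambda^{-1}\sum_jj(j-1)a_j\in[0,\infty]$. If $a_j=0$ for all $j\ge3$, it is the constant $\nu=2a_2/\lambda<1/\beta$, so $\rho(b)=0$ for all $b\le\beta$.

Otherwise it is continuous and strictly decreasing, and $F(1)\le1$. So for $0<b\le\beta$ a positive root of $bF(r)=r$ exists exactly when $b\nu>1$, and it is unique. Also $\rho(b)\le\rho$, and $\rho>0$ implies $\theta>0$. If $0<r<\rho$, then $\beta F(r)>r$. For $b$ near $\beta$ we then have $bF(r)>r$, and so $\rho(b)>r$. ∎

### 3.3 Bounded neighbourhoods

Fix $b\in(0,\beta]$. Grow a tree from a root by treating each half-edge independently as follows. With probability $bja_j/\lambda$, for $j\ge1$, it becomes an edge to a new vertex with $j-1$ further half-edges. With the remaining probability it produces nothing. We use two kinds of root.

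- A *$z$-tree* has a root with $j-1$ half-edges with probability $ja_j/\lambda$, and is otherwise empty.
- A *$u$-tree* has a root with $j$ half-edges with probability $a_j$, and is otherwise empty.

The half-edges descending from a given half-edge form a Galton–Watson process with generating function $y\mapsto1-bF(1-y)$. It survives with probability $\rho(b)$. Hence a $z$-tree is non-empty with probability $\sigma$ and infinite with probability $F(\rho(b))$. For $b=\beta$, a $u$-tree is infinite with probability $\theta$.

In $H_b$ take six roots: the vertices of $z_1,\dots,z_4$, and two independent uniform vertices $u_1,u_2$ among all $n$. A root that is not open has an empty component.

**Lemma 5.** *The six components can be coupled with four $z$-trees and two $u$-trees, all independent, so that whp the following holds for each root. Either its component and its tree are both large, or they are isomorphic and the component contains no other root.*

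*Proof.* Reveal $z_1,\dots,z_4,u_1,u_2$. The other half-edges are matched uniformly, with independent labels. Explore the six components in turn, one half-edge at a time. Each step reveals the partner, the label of the pair, and whether the partner's vertex is open. Leave a component when it is exhausted or when $K$ of its edges have been found.

After a bounded number of steps, the next partner belongs to an unseen vertex of degree $j$ with conditional probability

$$
\frac{j\,(n_j-O(1))}{2m-O(1)}\to\frac{jp_j}\lambda.
$$

The same holds for each of $z_1,\dots,z_4$, and for $u_1,u_2$ with limit $p_j$. These limits sum to 1. So the convergence holds in total variation, and the chance of meeting a vertex already seen tends to 0.

Any fixed number of steps can therefore be coupled to agree whp with the same exploration of the six trees. The latter ends after finitely many steps almost surely, which proves the lemma. ∎

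Let $E_K$ and $V_K$ count the edges and vertices in large components of $G$. For $i=1,2$, let $L_i$ be the event that $f_i$ is an edge of a large component of $G$. By Lemma 5 with $b=\beta$, whp:

- $L_i$ holds exactly when $U_i\le\beta$ and the trees of the two ends of $f_i$ are non-empty and have at least $K-1$ edges in total;
- $u_i$ is in a large component of $G$ exactly when its tree is large.

Thus $\mathbb P(L_1)\to\alpha_K$ and $\mathbb P(L_1\cap L_2)\to\alpha_K^2$ for a constant $\alpha_K$. These two probabilities equal $\mathbb E[E_K]/m$ and $\mathbb E[E_K(E_K-1)]/(m(m-1))$. The vertices $u_1,u_2$ give the first two moments of $V_K$ in the same way. By Chebyshev's inequality,

$$
E_K/m\to\alpha_K,\qquad V_K/n\to\theta_K, \tag{1}
$$

where $\theta_K$ is the probability that a $u$-tree is large. As $K\to\infty$ we have $\theta_K\downarrow\theta$ and $\alpha_K\downarrow\alpha(\beta)$, where

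$$
\alpha(b):=\beta\Bigl(\sigma^2-\bigl(\sigma-F(\rho(b))\bigr)^2\Bigr).
$$

Indeed, $\alpha(b)/\beta$ is the probability that two independent $z$-trees with parameter $b$ are both non-empty and not both finite. Since $F(\rho)=\rho/\beta$, we have $\alpha(\beta)=2\sigma\rho-\rho^2/\beta$.

### 3.4 Conclusion

Let $B$ be the event that $f_1$ and $f_2$ are edges of different large components of $G$. Fix $0<b<\beta$. Let $L_i'\subseteq L_i$ be the event that $f_i$ is an edge of $G$ with an end lying in a large component of $H_b$. By Lemma 5, $\liminf_n\mathbb P(L_i')\ge\alpha(b)$.

We have $B\subseteq L_1\cap L_2$. On $B\cap L_1'\cap L_2'$, the event of Lemma 3 occurs for some $i\in\{1,2\}$ and $j\in\{3,4\}$. Therefore

$$
\limsup_n\mathbb P(B)\le2\bigl(\alpha_K-\alpha(b)\bigr)+\frac4{K(\beta-b)}.
$$

Let $K\to\infty$ and then $b\uparrow\beta$. Lemma 4 gives

$$
\lim_{K\to\infty}\limsup_n\mathbb P(B)=0. \tag{2}
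$$

Let $C$ be a component of $G$ with the most edges, and let $R$ count the edges in large components other than $C$. For each of these $R$ edges, at least $E_K-e(C)=R$ edges lie in large components other than its own. Hence

$$
\mathbb E R^2\le m(m-1)\,\mathbb P(B). \tag{3}
$$

A component with $s$ edges has at most $s+1$ vertices. So, whether or not $C$ is large,

$$
|e(C)-E_K|\le R+K,\qquad|v(C)-V_K|\le2R+K,
$$

and every other component has at most $R+K$ edges.

Let $n\to\infty$ and then $K\to\infty$. By (1)–(3), $v(C)/n\to\theta$ and $e(C)/n\to\lambda\alpha(\beta)/2$, and all other components have $o_p(n)$ edges and vertices, uniformly. If $\rho>0$, then $\theta>0$, so $C=\mathcal C_1$ whp. If $\rho=0$, both limits vanish, so all components have $o_p(n)$ edges and vertices. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Peeling

Let $T$ be the number of kept pairs, so that $T/m\to\beta$. Reveal $T$ and the set of open vertices, and put all $2m$ half-edges in a *pool*. A vertex is *heavy* if it is open and has at least $k$ half-edges in the pool. A half-edge in the pool is *light* if its vertex is not heavy. We remove half-edges one at a time, in two phases.

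1. Remove the $2m-2T$ half-edges of the pairs that are not kept, in random order. By symmetry, each removal is uniform in the current pool, and the remaining half-edges are matched uniformly.
2. While there is a light half-edge, remove the first one in some fixed order. Then reveal and remove its partner, which is uniform in the remaining pool.

No edge of the core is ever removed, since the first such edge would have had two heavy ends. When the process stops, every half-edge in the pool is at a heavy vertex. So the heavy vertices and the final pool form the core. Let $S$ be the final size of the pool.

The removal from a pool of size $s$ is uniform if $s>2T$ or $s$ is odd. Otherwise a light half-edge is removed. For $s\le2T$ put

$$
x(s)=\sqrt{sT/(2m^2)}\in[0,1].
$$

Then $x(2T)=T/m$ and $s\ge2m\,x(s)^2$. Also, uniformly in $s$,

$$
s/n=\lambda x(s)^2/\beta+o_p(1). \tag{4}
$$

### 4.2 Counting stars

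**Lemma 6.** *Fix $\varepsilon>0$ and $l\ge k$. Uniformly over pool sizes $s\in[S,2T]$ with $x=x(s)\ge\varepsilon$, there are*

- *$\varphi_l(x)n+o_p(n)$ heavy vertices with exactly $l$ half-edges in the pool;*
- *$\varphi(x)n+o_p(n)$ heavy vertices in all;*
- *$\psi(x)n/\beta+o_p(n)$ light half-edges.*

*Proof.* Fix $d\ge r\ge k$. An *$r$-star* is a set of $r$ half-edges in the pool that belong to one open vertex of original degree $d$. Let $X(s)$ count the $r$-stars when the pool has size $s$.

Removing a light half-edge destroys no $r$-star. A uniform removal destroys each $r$-star with probability $r/s$. So $X(s)/w(s)$, stopped at $S$, is a martingale as $s$ decreases, where

$$
w(s)=\prod_{\substack{s<i\le2m\\ i>2T\text{ or }i\text{ odd}}}\Bigl(1-\frac ri\Bigr).
$$

We also stop it at the smallest $s$ with $x(s)\ge\varepsilon$. In the range of the lemma $s\ge2m\varepsilon^2$, so

$$
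\log w(s)=-r\log\frac mT-\frac r2\log\frac{2T}s+O(1/n)=r\log x(s)+O(1/n).
$$

In particular $w$ stays bounded away from 0. One removal destroys at most $2^d$ stars, so the martingale has bounded increments, and its total change has variance $O(n)$. It starts at $X(2m)=a_d\binom drn+o_p(n)$. Kolmogorov's inequality gives, uniformly,

$$
X(s)/n=a_d\binom drx^r+o_p(1). \tag{5}
$$

Now $\binom drx^r=\mathbb E\binom Yr$ for $Y\sim\mathrm{Bin}(d,x)$. For integers $0\le c\le d$, the binomial theorem gives

$$
\mathbf 1\{c=l\}=\sum_{r=l}^d(-1)^{r-l}\binom rl\binom cr.
$$

Only values $r\ge l\ge k$ occur here. Apply this identity to $Y$, and to the number of pool half-edges at each open vertex of original degree $d$. By (5), the number of these vertices with exactly $l$ half-edges in the pool is $a_d\,\mathbb P(Y=l)\,n+o_p(n)$.

By (A), the vertices of degree above $\Delta$ carry $\bigl(\sum_{d>\Delta}dp_d+o(1)\bigr)n$ half-edges, and this sum tends to 0 as $\Delta\to\infty$. We may therefore sum over $d$ and $l$, with or without the weight $l$. This gives the first two claims, and shows that the heavy vertices hold $h(x)n+o_p(n)$ half-edges of the pool. Subtracting this from $s$ and using (4) gives the third. ∎

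### 4.3 Where peeling stops

Since $h(x)\le\lambda x$, we have $\psi\ge0$ on $[\beta,1]$. In particular $\psi(\hat x)=0$, by continuity.

*Upper bound.* For $\varepsilon>0$, the function $\psi$ is bounded below by a positive constant on $[\hat x+\varepsilon,1]$. There are no light half-edges at size $S$. So Lemma 6 gives $x(S)<\hat x+\varepsilon$ whp.

*Lower bound.* Suppose $\psi(y)<0$. Then $0<y<\beta$ and $h(y)>0$, so $\varphi(y)>0$. Let $s_0=\lceil2m^2y^2/T\rceil$. Whp $s_0\le2T$, and $y\le x(s_0)=y+o_p(1)$. If the pool reached size $s_0$, Lemma 6 would give it a negative number of light half-edges, outside an event of probability $o(1)$. So $x(S)>y$ whp.

The core has $S/2$ edges and at most $S$ vertices. If $\hat x=0$, the upper bound and (4) give $S=o_p(n)$, which is the first claim of part 1. Part 2 follows from the lower bound and Lemma 6 at $s=S$, because $\varphi$ is increasing. In part 3 the two bounds give $x(S)\to\hat x>0$, and Lemma 6 and (4) give the stated limits.

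### 4.4 No small cores

It remains to prove the second claim of part 1. The second moment assumption and (A) make the squared degrees uniformly integrable. Hence the increasing function

$$
\eta(y):=\sup_{n:\,m\ge1}\frac1m\sum_vd_v^2\min(1,d_vy)
$$

tends to 0 as $y\downarrow0$.

Suppose the core has $j\ge1$ edges. As $k\ge3$, its half-edges form a set of size $2j$ that contains either none or at least three of the half-edges of each vertex. For any $y>0$, the number of such sets is at most

$$
y^{-2j}\prod_v\Bigl(1+\sum_{l\ge3}\frac{(d_vy)^l}{l!}\Bigr)\le y^{-2j}\exp\bigl(my^2\eta(y)\bigr).
$$

Here we used that $1+\sum_{l\ge3}t^l/l!$ is at most $\exp(t^3)$ for $0\le t\le1$, and at most $\exp(t^2)$ for $t\ge1$. A given set of size $2j$ is matched to itself with probability

$$
\prod_{i=0}^{j-1}\frac{2j-1-2i}{2m-1-2i}\le\Bigl(\frac jm\Bigr)^j.
$$

Given $A\ge6$, choose $\delta\in(0,1)$ with $A\,\eta(\sqrt{A\delta})\le1$. For $j\le\delta m$ take $y^2=Aj/m$. The core then has exactly $j$ edges with probability at most $A^{-j}\exp(j)\le(3/A)^j$. These bounds sum to at most $6/A$.

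By Section 4.3, the core whp has at most $\delta m$ edges. So it is non-empty with probability at most $6/A+o(1)$. Since $A$ is arbitrary, Theorem 2 follows. ∎

## 5. Janson's four statements

**Theorem 3.5 of [11] (giant, site percolation).** Take $\beta=1$. Janson assumes that $p_j>0$ and $\pi_j<1$ for some $j\ge1$, which says that $\sigma<1$. Then $2a_2\le\lambda\sigma<\lambda$ and $\rho\le\sigma<1$. By Theorem 1 there is a giant exactly when $\sum_jj(j-1)\pi_jp_j>\lambda$. In that case $\xi=1-\rho$ is the unique solution in $(0,1)$ of

$$
\sum_{j\ge1}j\pi_jp_j(1-\xi^{j-1})=\lambda(1-\xi).
$$

The two limits become $\sum_j\pi_jp_j(1-\xi^j)$ and $(1-\xi)\sum_jj\pi_jp_j-\frac12\lambda(1-\xi)^2$.

**Theorem 3.9 (giant, bond percolation).** Take $\pi_j\equiv1$ and $0<\beta<1$, so that $2\beta a_2<\lambda$. There is a giant exactly when $\beta>\lambda/\sum_jj(j-1)p_j$. Then $0<\rho\le\beta<\sqrt\beta$, so $\rho=\sqrt\beta\,(1-\xi)$ with $\xi\in(0,1)$. With $g(y)=\sum_jp_jy^j$, the equation $\beta F(\rho)=\rho$ becomes

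$$
\sqrt\beta\,g'\bigl(1-\sqrt\beta+\sqrt\beta\,\xi\bigr)+(1-\sqrt\beta)\lambda=\lambda\xi.
$$

The two limits become $1-g(1-\sqrt\beta+\sqrt\beta\,\xi)$ and $\sqrt\beta\,\lambda(1-\xi)-\frac12\lambda(1-\xi)^2$.

**Theorems 4.5 and 4.6 (core).** Let $h^\circ$ be the function $h$ for $\pi_j\equiv1$. For site percolation take $\pi_j\equiv\pi$ and $\beta=1$. For bond percolation take $\pi_j\equiv1$ and $\beta=\pi$; the case $\pi=0$ has no edges and is trivial. In both models $\psi(x)=\lambda x^2-\pi h^\circ(x)$. Put

$$
\pi_c=\inf_{0<x\le1}\frac{\lambda x^2}{h^\circ(x)}.
$$

If $\pi<\pi_c$, then $\hat x=0$ and part 1 applies. Janson's condition for an empty core is $\sum_v\exp(cd_v)=O(n)$ for some $c>0$. It bounds the third moments, and so implies our second moment condition.

If $\pi>\pi_c$, part 2 shows that the core is whp non-empty. Here $\hat x$ is the largest solution of $h^\circ(x)/(\lambda x^2)=1/\pi$. Janson's condition that $\hat x$ is not a local maximum point of this ratio is exactly the hypothesis of part 3, which gives his three limits.

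## References

1. M. Aizenman, H. Kesten and C. M. Newman, Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation, *Comm. Math. Phys.* 111 (1987), 505–531.
2. J. Balogh and B. Pittel, Bootstrap percolation on the random regular graph, *Random Structures Algorithms* 30 (2007), 257–286.
3. B. Bollobás and O. Riordan, An old approach to the giant component problem, *J. Combin. Theory Ser. B* 113 (2015), 236–260.
4. T. Britton, S. Janson and A. Martin-Löf, Graphs with specified degree distributions, simple epidemics and local vaccination strategies, *Adv. Appl. Probab.* 39 (2007), 922–948.
5. S. Dhara, M. Pandey and L. J. Schulman, Cascade surviving cores via local limits, arXiv:2609.16242.
6. P. Erdős and A. Rényi, On the evolution of random graphs, *Publ. Math. Inst. Hungar. Acad. Sci.* 5 (1960), 17–61.
7. D. Fernholz and V. Ramachandran, The giant $k$-core of a random graph with a specified degree sequence, manuscript, 2003.
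8. N. Fountoulakis, Percolation on sparse random graphs with given degree sequence, arXiv:math/0703269.
9. N. Fountoulakis, F. Joos and G. Perarnau, Percolation on random graphs with a fixed degree sequence, *SIAM J. Discrete Math.* 36 (2022), 1–46.
10. R. van der Hofstad, The giant in random graphs is almost local, arXiv:2103.11733.
11. S. Janson, On percolation in random graphs with given vertex degrees, *Electron. J. Probab.* 14 (2009), 86–118. Theorem numbers refer to arXiv:0804.1656.
12. S. Janson and M. J. Luczak, A simple solution to the $k$-core problem, *Random Structures Algorithms* 30 (2007), 50–62.
13. S. Janson and M. J. Luczak, A new approach to the giant component problem, *Random Structures Algorithms* 34 (2009), 197–216.
14. F. Joos, G. Perarnau, D. Rautenbach and B. Reed, How to determine if a random graph with a fixed degree sequence has a giant component, arXiv:1601.03714.
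15. T. Łuczak, Size and connectivity of the $k$-core of a random graph, *Discrete Math.* 91 (1991), 61–68.
16. M. Molloy and B. Reed, A critical point for random graphs with a given degree sequence, *Random Structures Algorithms* 6 (1995), 161–179; and The size of the giant component of a random graph with a given degree sequence, *Combin. Probab. Comput.* 7 (1998), 295–305.
17. P. Picard and C. Lefèvre, A unified analysis of the final size and severity distribution in collective Reed–Frost epidemic processes, *Adv. Appl. Probab.* 22 (1990), 269–294.
18. B. Pittel, J. Spencer and N. Wormald, Sudden emergence of a giant $k$-core in a random graph, *J. Combin. Theory Ser. B* 67 (1996), 111–151.
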